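\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Expl}[Thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Vis}{\operatorname{Vis}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\inte}{\operatorname{int}}

\title{Injective Closed Sets and the Faces of the Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pav\'on characterized the injective convex polyhedra with non-empty interior in $l_\infty^n$ by the facets of the unit cube that their tangent cones meet. We extend his criterion to all closed subsets of $l_\infty^n$: a non-empty closed set is injective if and only if, at each boundary point, its inclusion into the cone over the faces of the cube seen from that point is an isomorphism on local homology. In particular, Pav\'on's facet condition characterizes injectivity for all convex bodies, and even for all closed subsets that are $n$-manifolds with boundary. A version of the criterion holds for every complete metric space of finite topological dimension, and fails in infinite dimension. We also prove that deciding injectivity of a convex polytope is coNP-complete, already with three variables per inequality.
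\end{abstract}

\maketitle

\section{Introduction}

A metric space $X$ is \textit{injective} if every $1$-Lipschitz map into $X$, defined on a subset of a metric space, has a $1$-Lipschitz extension to that whole space. The space $l_\infty(\Gamma)$ of bounded real functions on a set $\Gamma$, with the supremum norm $\|\cdot\|$, is injective, and its injective subsets are exactly its $1$-Lipschitz retracts. We write $l_\infty^n$ when $\Gamma=\{1,\dots,n\}$.

In response to a problem raised in \cite{Lan}, Pav\'on proved the following criterion \cite[Theorems~1.1 and~1.2, Corollary~1.3]{Pav}. A convex polyhedron $P\subset l_\infty^n$ with non-empty interior is injective if and only if, for each $p\in\partial P$, the cone $[0,\infty)(P-p)$ meets the relative interior of some facet of $[-1,1]^n$ and misses that of the opposite facet. Our aim is to remove all three hypotheses on $P$, namely polyhedrality, convexity and non-empty interior, and to determine how hard the criterion is to decide.

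The closest later result is due to Descombes and Pav\'on \cite{Des,DesP}. They showed that the injective subsets of $l_\infty(\Gamma)$ are the non-empty solution sets of systems $\underline r_i\le x_i\le\overline r_i$, where the bounds are $1$-Lipschitz functions of the other coordinates, satisfy $\underline r_i\le\overline r_i$ everywhere, and may be omitted. That description asks for auxiliary functions on the whole space, and it is not a test at the points of a given set. The local-to-global theorems of Miesch and Haettel (see \cite{Mie} and \cite[Theorem~4.2]{Hae}) presuppose that small balls are injective. Polyhedra with the stronger property of weak external hyperconvexity are classified in \cite{MieP}. We know of no earlier extension of the facet criterion beyond polyhedra.

For $v\in\R^n\setminus\{0\}$, let $F(v)$ be the smallest face of $[-1,1]^n$ that contains $v/\|v\|$. For $X\subset l_\infty^n$ and $p\in\R^n$, set
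\[
\LL_pX:=\bigcup_{x\in X\setminus\{p\}}F(x-p)
\quad\text{and}\quad
\KK_pX:=\{p\}\cup\bigl(p+(0,\infty)\,\LL_pX\bigr).
\]
Thus $\LL_pX$ is the smallest subcomplex of the boundary of the cube that contains the image of the radial projection
\[
\theta_p\colon X\setminus\{p\}\to \LL_pX,\qquad x\mapsto\frac{x-p}{\|x-p\|},
\]
and $X\subset\KK_pX$. We use singular homology with integer coefficients, and $\partial X$ is the boundary of $X$ in $\R^n$. Our main result is:

\begin{Thm}\label{Thm:main}
For every non-empty closed set $X\subset l_\infty^n$, the following conditions are equivalent:
\begin{enumerate}[$(i)$]
\item $X$ is injective.
\item $X$ is contractible, and $\theta_p$ is a homotopy equivalence for every $p\in\partial X$.
\item For every $p\in\partial X$, inclusion induces an isomorphism
\[
H_*(X,X\setminus\{p\})\to H_*(\KK_pX,\KK_pX\setminus\{p\}).
\]
\end{enumerate}
\end{Thm}

No connectedness or regularity of $X$ is assumed in $(iii)$. The group on the right in degree $k$ is the reduced homology group $\widetilde H_{k-1}(\LL_pX)$ of a finite complex.

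Call a point $p\in\R^n$ \textit{balanced} for $X$ if $\LL_pX=-\LL_pX$. When $X$ is the closure of its interior, $\LL_pX$ is the union of the facets whose relative interiors meet $[0,\infty)(X-p)$, see Lemma~\ref{Lem:facets}. So Pav\'on's condition says that no boundary point is balanced. It remains valid, unchanged, far beyond polyhedra:

\begin{Cor}\label{Cor:manifold}
Let $X\subset l_\infty^n$ be a non-empty closed set which is a topological $n$-manifold with boundary, for example a closed convex set with non-empty interior. Then $X$ is injective if and only if no point of $\partial X$ is balanced.
\end{Cor}

For closures of arbitrary open sets there is still a criterion without homology, and Pav\'on's condition is still sufficient. Let $I(p)$ be the set of indices $i$ for which both facets of the cube orthogonal to the $i$-th axis lie in $\LL_pX$. Let $\pi_I\colon\R^n\to\R^I$ denote the coordinate projection.

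\begin{Thm}\label{Thm:regular}
Let $X\subset l_\infty^n$ be the closure of a non-empty open set. The following conditions are equivalent:
\begin{enumerate}[$(i)$]
\item $X$ is injective.
\item No point of $\R^n\setminus X$ is balanced.
\item For every balanced $p\in\partial X$, the set $\pi_{I(p)}(X)$ is a neighborhood of $\pi_{I(p)}(p)$.
\end{enumerate}
\end{Thm}

We deduce Theorem~\ref{Thm:main} from a statement about general metric spaces. Recall that every complete metric space is isometric to a closed subset of some $l_\infty(\Gamma)$. We denote open and closed balls by $U(x,r)$ and $B(x,r)$. For $p\in X\subset l_\infty(\Gamma)$, put
\[
\Omega_p:=\bigcup_{x\in X\setminus\{p\}}U(x,\|x-p\|)\subset l_\infty(\Gamma).
\]
This set contains $X\setminus\{p\}$ and does not contain $p$. We write $\ind$ for the small inductive dimension. For metric spaces it is at most the covering dimension \cite{Eng}.

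\begin{Thm}\label{Thm:metric}
Let $X\subset l_\infty(\Gamma)$ be non-empty and closed, with $\ind X<\infty$. Then $X$ is injective if and only if, for every $p\in X$, inclusion induces an isomorphism
\begin{equation}\label{eq:omega}
H_*(X,X\setminus\{p\})\to H_*(l_\infty(\Gamma),\Omega_p).
\end{equation}
\end{Thm}

Local compactness is not required here. The hypothesis on the dimension cannot be dropped, even for compact spaces, see Example~\ref{Expl:hilbert}. Two planar examples explain the form of the other statements.

\begin{Expl}
The double cone $\{x\in l_\infty^2:|x_2|\le|x_1|/2\}$ is injective by Lemma~\ref{Lem:stack} below, although the origin is a balanced boundary point. So Corollary~\ref{Cor:manifold} does not extend to all closures of open sets.
\end{Expl}

\begin{Expl}
Let $X$ consist of the left, bottom and right sides of $[-1,1]^2$. For $p\in X$, the complex $\LL_pX$ consists of two adjacent sides or of three sides, so $p$ is not balanced. But for $p=(0,-1)$ the set $X\setminus\{p\}$ is disconnected while $\LL_pX$ is connected, so $X$ is not injective. Thus Theorem~\ref{Thm:regular} does not extend to all closed sets.
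\end{Expl}

We turn last to effectiveness. For a polytope, the criterion is a test at each face, and there may be exponentially many faces. Pav\'on showed that no test is needed for systems with at most two variables per inequality, whose non-empty solution sets are all injective \cite[Corollary~1.6]{Pav}. One more variable makes the problem intractable.

\begin{Thm}\label{Thm:hard}
Deciding whether a rational convex polytope $P\subset l_\infty^n$ with non-empty interior is injective, with $n$ part of the input, is coNP-complete in each of the following cases:
\begin{enumerate}[$(a)$]
\item $P$ is given by linear inequalities. This holds even if each inequality involves at most three variables and all coefficients are integers in $[-2n,2n]$.
\item $P$ is given as the convex hull of a finite set of points.
\end{enumerate}
\end{Thm}

Hence, unless $\mathrm{NP}=\mathrm{coNP}$, no characterization of injective polytopes provides certificates of injectivity that can be checked in polynomial time.

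\section{Injective Hulls and Unions of Balls}\label{sec:hull}

We recall the facts that we need about Isbell's injective hull \cite{Isb}, see \cite[Section~3]{Lan}. For a non-empty metric space $X$, let $\mathrm E(X)$ be the set of functions $f\colon X\to\R$ with
\[
f(y)=\sup_{x\in X}\bigl(d(y,x)-f(x)\bigr)\quad\text{for all }y\in X,
\]
equipped with the supremum distance. This space is injective. The map $x\mapsto d(x,\cdot)$ embeds $X$ isometrically in it, and the distance from $f$ to $d(x,\cdot)$ is $f(x)$. A $1$-Lipschitz map on $\mathrm E(X)$ which is isometric on $X$ is an isometric embedding.

Let now $\emptyset\ne X\subset V:=l_\infty(\Gamma)$. The inclusion extends to a $1$-Lipschitz, hence isometric, map $\mathrm E(X)\to V$. We call its image $E$. Then $X\subset E\subset V$, there is a $1$-Lipschitz retraction $\rho\colon V\to E$, and
\begin{equation}\label{eq:extremal}
\|y-z\|=\sup_{x\in X}\bigl(\|y-x\|-\|z-x\|\bigr)\quad\text{for all }y\in X,\ z\in E.
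\end{equation}
We keep the notation $E$ and $\rho$ until the end of Section~\ref{sec:balanced}. As a retract of $V$, the set $E$ is contractible.

The set $X$ is injective if and only if $E=X$. Indeed, if $r\colon V\to X$ is a $1$-Lipschitz retraction and $z\in E$, then \eqref{eq:extremal} with $y=r(z)$ gives $z=r(z)\in X$. The converse is clear.

The next lemma expresses the local homology of $E$ in terms of $X$ alone. Unions of open balls of a fixed radius in injective spaces are compared in a similar spirit in \cite{LimMO}.

\begin{Lem}\label{Lem:balls}
For every $p\in X$, the pair $(E,E\setminus\{p\})$ is a deformation retract of the pair $(V,\Omega_p)$.
\end{Lem}

\begin{proof}
If $z\in E\setminus\{p\}$, then \eqref{eq:extremal} with $y=p$ yields $x\in X$ with $\|z-x\|<\|p-x\|$. Hence $E\cap\Omega_p=E\setminus\{p\}$. Since $\rho$ is $1$-Lipschitz and fixes $X$, it maps each ball $U(x,\|x-p\|)$ with $x\in X$ into itself. These balls are convex, so the homotopy $(v,t)\mapsto(1-t)v+t\rho(v)$ preserves $\Omega_p$. It fixes $E$ pointwise and ends in $E$.
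\end{proof}

\section{Local Homology of Injective Metric Spaces}

The following lemma is a relative form of the principle that a closed finite-dimensional set of homologically negligible points is homologically negligible. The method of proof, by a minimal closed set and induction on the dimension, comes from the theory of $Z$-sets, cf.\ \cite{Kro,DavW,BanCK}.

Recall that $\ind\emptyset=-1$, and that $\ind A\le d$ if every point of $A$ has arbitrarily small open neighborhoods in $A$ whose boundaries have $\ind\le d-1$. The function $\ind$ is monotone under inclusion, and $\ind\R^n=n$.

\begin{Lem}\label{Lem:local}
Let $X$ be a closed subset of a metric space $Y$, with $\ind X<\infty$. Suppose that $H_*(X,X\setminus\{p\})\to H_*(Y,Y\setminus\{p\})$ is an isomorphism for every $p\in X$. Then $H_*(X)\to H_*(Y,Y\setminus X)$ is an isomorphism.
\end{Lem}

\begin{proof}
Let $S(\cdot)$ denote the singular chain complex. For a closed set $A\subset X$, put
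\[
D(A):=S(X)+S(Y\setminus A),\qquad Q(A):=S(Y)/D(A),\qquad \cH_k(A):=H_k(Q(A)).
\]
For $A'\subset A$, the quotient map induces a restriction $\cH_k(A)\to\cH_k(A')$. The sequence
\[
0\to S(X)/S(X\setminus A)\to S(Y)/S(Y\setminus A)\to Q(A)\to0
\]
is exact. So the hypothesis says that $\cH_*(\{p\})=0$ for all $p\in X$, and we must show that $\cH_*(X)=0$. We use two properties of $\cH_*$.

First, let $\mathcal A$ be a non-empty family of closed subsets of $A$, totally ordered by inclusion. If $\alpha\in\cH_k(A)$ restricts to zero on $\bigcap\mathcal A$, then it restricts to zero on some member of $\mathcal A$. Indeed, a chain representing $\alpha$ has the form $\partial b+c'+c''$ with $c'\in S(X)$ and $c''\in S(Y\setminus\bigcap\mathcal A)$. The support of $c''$ is compact, so it misses some member of $\mathcal A$.

Second, if $A=A_1\cup A_2$ with $A_1,A_2$ closed, there is an exact sequence
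\begin{equation}\label{eq:MV}
\cH_{k+1}(A_1\cap A_2)\to\cH_k(A)\to\cH_k(A_1)\oplus\cH_k(A_2).
\end{equation}
To see this, note that $D(A_1)\cap D(A_2)=D(A)$, as these subcomplexes are spanned by singular simplices. Therefore
\[
0\to Q(A)\to Q(A_1)\oplus Q(A_2)\to S(Y)/\bigl(D(A_1)+D(A_2)\bigr)\to0
\]
is exact. It remains to check that the inclusion $D(A_1)+D(A_2)\subset D(A_1\cap A_2)$ is a homology isomorphism. Put $O_i:=Y\setminus A_i$. After dividing by $S(X)$, this inclusion becomes
\[
\frac{S(O_1)+S(O_2)}{S(O_1\cap X)+S(O_2\cap X)}\to\frac{S(O_1\cup O_2)}{S((O_1\cup O_2)\cap X)}.
\]
The maps on numerators and on denominators are homology isomorphisms by the theorem on small simplices \cite[Proposition~2.21]{Hat}. The five lemma now gives \eqref{eq:MV}.

We prove by induction on $d$ that $\cH_*(A)=0$ for all closed $A\subset X$ with $\ind A\le d$. For $d=-1$ we have $Q(\emptyset)=0$. Let $d\ge0$ and suppose that $0\ne\alpha\in\cH_k(A)$. By the first property and Zorn's lemma, we may shrink $A$ so that $\alpha$ remains non-zero but restricts to zero on every proper closed subset. By hypothesis, $A$ contains two distinct points $p,q$. Choose an open neighborhood $N$ of $p$ in $A$ with $q\notin\overline N$ and $\ind(\overline N\setminus N)\le d-1$. Then $A_1:=\overline N$ and $A_2:=A\setminus N$ are proper closed subsets covering $A$, and $\cH_*(A_1\cap A_2)=0$ by induction. So \eqref{eq:MV} gives $\alpha=0$, a contradiction.
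\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:metric}]
If $X$ is injective, then $E=X$ and Lemma~\ref{Lem:balls} applies. Conversely, assume that \eqref{eq:omega} is an isomorphism for every $p\in X$. By Lemma~\ref{Lem:balls}, so is $H_*(X,X\setminus\{p\})\to H_*(E,E\setminus\{p\})$. Lemma~\ref{Lem:local} gives
\[
H_0(E,E\setminus X)\cong H_0(X)\ne0.
\]
As $E$ is path-connected, this forces $E\setminus X=\emptyset$.
\end{proof}

\begin{Expl}\label{Expl:hilbert}
Let $X$ be the Hilbert cube $\{x\in l_2:|x_i|\le1/i\text{ for all }i\}$ with the metric of $l_2$, embedded isometrically in $l_\infty(\mathbb N)$. It is not injective: the three closed balls of radius $r$ about the vertices of an equilateral triangle of side $2r$ in $X$ have a common point in $l_\infty(\mathbb N)$ but none in $X$. We claim that both sides of \eqref{eq:omega} nevertheless vanish for every $p\in X$.

Since $X$ is topologically homogeneous \cite{Kel}, the set $X\setminus\{p\}$ is homeomorphic to the complement of an extreme point, which is convex. So the left side vanishes. Next, any compact subset of $\Omega_p$ is covered by finitely many balls $U(x_j,\|x_j-p\|)$. Choose $x_0\in X$ outside the lines of $l_2$ through $p$ and the $x_j$. Then $\|x_0-x_j\|<\|x_0-p\|+\|p-x_j\|$, so $U(x_0,\|x_0-p\|)$ meets each of these balls. Finitely many pairwise intersecting open balls of $l_\infty(\mathbb N)$ have a common point. Hence the nerve of the enlarged family is a cone, and its union is contractible by the nerve theorem \cite[Corollary~4G.3]{Hat}. Thus $\Omega_p$ is acyclic, and the right side vanishes too.
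\end{Expl}

\section{The Complex $\LL_pX$}

From now on $X$ is a non-empty closed subset of $l_\infty^n$. Let $\Sigma$ be the set of the $2n$ linear forms $v\mapsto\pm v_i$. For $v\neq0$, put $\Sigma(v):=\{s\in\Sigma:s(v)=\|v\|\}$, so that
\[
F(v)=\{w\in[-1,1]^n:s(w)=1\text{ for all }s\in\Sigma(v)\}.
\]

\begin{Lem}\label{Lem:compare}
For every $p\in X$ there is a set $W\subset\R^n$ containing $\Omega_p$ and $\KK_pX\setminus\{p\}$ such that both inclusions are homotopy equivalences.
\end{Lem}

\begin{proof}
We may assume that $p=0$ and $X\ne\{0\}$. Choose a finite set $X_0\subset X\setminus\{0\}$ which realizes all the sets $\Sigma(x)$ with $x\in X\setminus\{0\}$. Define
\[
\mu_x(w):=\min_{s\in\Sigma(x)}s(w),\qquad
\mu:=\max_{x\in X_0}\mu_x,\qquad
W:=\{w\in\R^n:\mu(w)>0\}.
\]

For $x\in X\setminus\{0\}$ we have $\|x-w\|\ge\|x\|-\mu_x(w)$, with equality when $\|w\|$ is small enough. The inequality shows that $\Omega_0\subset W$. The equality, applied to the finitely many $x\in X_0$, shows that $\Omega_0\cap B(0,\eps)=W\cap B(0,\eps)$ for some $\eps>0$. Both $\Omega_0$ and $W$ are stable under multiplication by numbers in $(0,1]$, so both deformation retract radially onto this common subset. Hence the inclusion $\Omega_0\subset W$ is a homotopy equivalence.

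For $w\in W$, let $\varphi(w)$ be obtained from $w/\mu(w)$ by truncating each coordinate to $[-1,1]$. The map $\varphi$ is continuous. If $x\in X_0$ satisfies $\mu_x(w)=\mu(w)$, then $s(\varphi(w))=1$ for all $s\in\Sigma(x)$. Thus $\varphi(w)\in F(x)\subset\LL_0X$, and $\mu_x$ is positive on the segment from $w$ to $\varphi(w)$. If $w\in\KK_0X\setminus\{0\}$, then $\mu(w)=\|w\|$, so $w\in W$ and $\varphi(w)=w/\|w\|$. The linear homotopy from the identity to $\varphi$ therefore deformation retracts both $W$ and $\KK_0X\setminus\{0\}$ onto $\LL_0X$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Assume $(i)$. Then $X=E$ is contractible, and the inclusion $X\setminus\{p\}\subset\Omega_p$ is a homotopy equivalence by Lemma~\ref{Lem:balls}. By Lemma~\ref{Lem:compare}, so is the inclusion $X\setminus\{p\}\subset\KK_pX\setminus\{p\}$. Composing with the radial projection onto $\LL_pX$ gives $(ii)$.

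Assume $(ii)$. Then the inclusions $X\subset\KK_pX$ and $X\setminus\{p\}\subset\KK_pX\setminus\{p\}$ are homotopy equivalences, and $(iii)$ follows from the five lemma.

Assume $(iii)$. At an interior point of $X$ we have $\KK_pX=\R^n$, so by excision the map in $(iii)$ is an isomorphism for every $p\in X$. By Lemma~\ref{Lem:compare} and the five lemma, the inclusions
\[
(\KK_pX,\KK_pX\setminus\{p\})\subset(\R^n,W)\supset(\R^n,\Omega_p)
\]
are homology isomorphisms. All three pairs contain $(X,X\setminus\{p\})$. Hence \eqref{eq:omega} is an isomorphism, and Theorem~\ref{Thm:metric} yields $(i)$.
\end{proof}

For $s\in\Sigma$, let $F_s$ be the facet of the cube on which $s=1$, let $e_s$ be its center, and let $C_s:=(0,\infty)\operatorname{relint}(F_s)$. The open convex cone $C_s$ consists of the $v\ne 0$ with $\Sigma(v)=\{s\}$. It is the interior of $\{v:s(v)=\|v\|\}$. For $p\in\R^n$, set
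\[
\Vis(p):=\{s\in\Sigma:X\cap(p+C_s)\ne\emptyset\}.
\]

\begin{Lem}\label{Lem:facets}
Suppose that $X$ is the closure of its interior, and let $p\in\R^n$. Then:
\begin{enumerate}[$(i)$]
\item $\LL_pX=\bigcup_{s\in\Vis(p)}F_s\ne\emptyset$. In particular, $p$ is balanced if and only if $\Vis(p)=-\Vis(p)$.
\item $\Vis(y)\supset\Vis(p)$ for all $y$ near $p$.
\item If $p$ is balanced, then $\|x-p\|=\|\pi_{I(p)}(x-p)\|$ for all $x\in X$.
\end{enumerate}
\end{Lem}

\begin{proof}
Clearly $F_s\subset\LL_pX$ for $s\in\Vis(p)$. Let $x\in X\setminus\{p\}$. All $x'$ near $x$ satisfy $\Sigma(x'-p)\subset\Sigma(x-p)$. Since $\bigcup_sC_s$ is dense and $x$ is a limit of interior points, we can find such an $x'$ in $X\cap(p+C_s)$ for some $s$. Then $s\in\Vis(p)\cap\Sigma(x-p)$, so $F(x-p)\subset F_s$ and $\|x-p\|=s(x-p)$. This gives $(i)$ and $(iii)$. Assertion $(ii)$ holds because the cones $C_s$ are open.
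\end{proof}

For a pointed convex polyhedral cone $C$ with non-empty interior, $(i)$ shows that $\KK_0C$ is the auxiliary cone $\KK_C$ of \cite[Section~5]{Pav}.

\begin{proof}[Proof of Corollary~\ref{Cor:manifold}]
By invariance of domain, $\partial X$ is the boundary of $X$ as a manifold. So $X$ is the closure of its interior, and $H_*(X,X\setminus\{p\})=0$ for $p\in\partial X$. By Theorem~\ref{Thm:main}, $X$ is injective if and only if $\LL_pX$ is acyclic for all $p\in\partial X$.

The complex $\LL_pX$ is homotopy equivalent to the nerve of its cover by the facets $F_s$ with $s\in\Vis(p)$. A family of facets of the cube has a common point exactly when it contains no opposite pair. If $s\in\Vis(p)$ and $-s\notin\Vis(p)$, the nerve is therefore a cone with apex $s$, and it is acyclic. If $p$ is balanced, the nerve is the boundary of a cross-polytope. It is then a sphere of dimension $|I(p)|-1\ge0$, which is not acyclic.
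\end{proof}

\begin{Rem}
The tangent cone theorem \cite[Theorem~1.1]{Pav} also extends to every non-empty closed convex set $X\subset l_\infty^n$: it is injective if and only if $T_p:=\overline{[0,\infty)(X-p)}$ is injective for all $p\in X$. Indeed, if $X$ is injective, a subsequence of the maps $v\mapsto m(\rho(p+v/m)-p)$, $m\in\mathbb N$, converges to a $1$-Lipschitz retraction onto $T_p$ by the Arzel\`a--Ascoli theorem. Conversely, let all $T_p$ be injective. Taking $p$ in the relative interior shows that the affine hull of $X$ is injective, hence affinely isometric to some $l_\infty^k$ by \cite{Nac}. So we may assume $\inte X\ne\emptyset$. For $p\in\partial X$, the sets $X-p$ and $T_p$ meet the same cones $C_s$. Corollary~\ref{Cor:manifold}, applied to $T_p$, shows that $p$ is not balanced for $X$. Applied to $X$, it then shows that $X$ is injective.
\end{Rem}

\section{Balanced Points}\label{sec:balanced}

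In this section $X$ is the closure of a non-empty open set, and no homology is used. The idea is to push points of $E$ slightly, so that they see $X$ in two opposite directions. Part $(i)$ of the next lemma is related to the proof of \cite[Lemma~6.1]{Pav}, and the combination of coordinate cones with extremal functions in $(ii)$ is related to the argument of \cite{Des}.

\begin{Lem}\label{Lem:push}
Let $s\in\Sigma$ and $w\in\R^n$.
\begin{enumerate}[$(i)$]
\item If $s,-s\in\Vis(w)$, then $s(\rho(w))=s(w)$ and $s,-s\in\Vis(\rho(w))$.
\item If $w=y+\eps e_s$ with $y\in E$ and $\eps>0$, and if $s\in\Vis(w)$, then $-s\in\Vis(w)$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $(i)$, the open sets $N_\pm:=(\inte X)\cap(w\pm C_s)$ are non-empty. Put $w':=\rho(w)$. For $a\in N_+$ and $b\in N_-$ we have
\begin{gather*}
s(a-w')\le\|a-w'\|\le\|a-w\|=s(a-w),\\
s(w'-b)\le\|w'-b\|\le\|w-b\|=s(w-b).
\end{gather*}
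The left ends and the right ends both add up to $s(a-b)$, so equality holds throughout. Thus $s(w')=s(w)$. Moreover, the open sets $N_+-w'$ and $w'-N_-$ lie in $\{v:s(v)=\|v\|\}$, hence in $C_s$. This proves $(i)$.

For $(ii)$, pick $q\in X\cap(w+C_s)$. Then $q-y\in C_s$. Choose $\delta\in(0,\eps)$ such that $t(q-y)\le\|q-y\|-\delta$ for all $t\in\Sigma\setminus\{s\}$. By \eqref{eq:extremal}, there are $x\in X$ and $t\in\Sigma$ with
\[
t(q-x)=\|q-x\|>\|q-y\|+\|y-x\|-\delta.
\]
It follows that $t(q-y)>\|q-y\|-\delta$ and $t(y-x)>\|y-x\|-\delta$. The first inequality forces $t=s$. The second then gives $s(w-x)>\|y-x\|$. The other coordinates of $w-x$ are those of $y-x$. Hence $w-x\in C_s$, that is, $-s\in\Vis(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:regular}]
Suppose that $X$ is injective, so that $E=X$. Let $p\in\R^n$ be balanced and $I:=I(p)$. By Lemmas~\ref{Lem:facets}$(ii)$ and~\ref{Lem:push}$(i)$, we have $\pi_I(\rho(w))=\pi_I(w)$ for all $w$ near $p$. This proves $(iii)$. By Lemma~\ref{Lem:facets}$(iii)$ it also gives $\|\rho(p)-p\|=0$. So $p\in X$, which proves $(ii)$.

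Suppose now that $X$ is not injective, so that $E\ne X$. We show that $(ii)$ and $(iii)$ both fail. Choose $z\in E\setminus X$ with $|\Vis(z)|$ maximal, and let $s\in\Vis(z)$. The point $z':=\rho(z+\eps e_s)$ lies within distance $\eps$ of $z$. For small $\eps>0$, we have $z'\in E\setminus X$, and Lemmas~\ref{Lem:facets}$(ii)$ and~\ref{Lem:push} give $\Vis(z')\supset\Vis(z)\cup\{-s\}$. By maximality, $-s\in\Vis(z)$. So $z$ is balanced and $(ii)$ fails.

Next, let $Z:=X\cap\overline{E\setminus X}\subset\partial X$. Every path in $E$ from $X$ to $E\setminus X$ meets $Z$. In particular $Z\ne\emptyset$. Choose $p\in Z$ with $|\Vis(p)|$ maximal, and choose $\delta>0$ such that $\Vis(y)\supset\Vis(p)$ for all $y\in U(p,2\delta)$. Then
\begin{equation}\label{eq:constant}
\Vis(y)=\Vis(p)\quad\text{for all }y\in Z\cap U(p,2\delta).
\end{equation}

We claim that $p$ is balanced. The ball $U(p,\delta)$ contains a point of $\inte X$ and a point of $E\setminus X$. Applying $\rho$ to the segment between them gives a path $\gamma$ in $E\cap U(p,\delta)$ with the same endpoints. Let $s\in\Vis(p)$. For small $\eps\in(0,\delta)$, the path $\rho(\gamma+\eps e_s)$ runs in $E\cap U(p,2\delta)$ from $X$ to $E\setminus X$, so it contains a point $y\in Z$. As $\gamma+\eps e_s$ lies in $U(p,2\delta)$, both parts of Lemma~\ref{Lem:push} apply and give $-s\in\Vis(y)$. By \eqref{eq:constant}, $-s\in\Vis(p)$, as claimed.

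Put $I:=I(p)$ and assume that $\pi_I(X)$ is a neighborhood of $\pi_I(p)$. Since $p\in Z$, there are then $z\in(E\setminus X)\cap U(p,\delta)$ and $x\in X$ with $\pi_I(x)=\pi_I(z)$. Lemma~\ref{Lem:facets}$(iii)$ shows that $x\in U(p,\delta)$. The image under $\rho$ of the segment from $x$ to $z$ therefore contains a point $y\in Z\cap U(p,\delta)$, and $\pi_I(y)=\pi_I(z)$ by Lemma~\ref{Lem:push}$(i)$. By \eqref{eq:constant}, $y$ is balanced with $I(y)=I$. So for all $a\in X$,
\[
\|a-y\|=\|\pi_I(a-y)\|=\|\pi_I(a-z)\|\le\|a-z\|.
\]
Now \eqref{eq:extremal} gives $z=y\in X$, a contradiction. Hence $(iii)$ fails at $p$.
\end{proof}

\section{Complexity of Recognizing Injective Polytopes}

Both reductions rest on the following lemma. Its truncation argument is the one used in \cite[Section~4]{Pav} and \cite{Des}.

\begin{Lem}\label{Lem:stack}
Let $\emptyset\ne Y\subset l_\infty^n$, and let $f,g\colon Y\to\R$ be $1$-Lipschitz with $f\le g$. Then
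\[
Y':=\{(y,t)\in Y\times\R:f(y)\le t\le g(y)\}\subset l_\infty^{n+1}
\]
is injective if and only if $Y$ is injective.
\end{Lem}

\begin{proof}
If $Y$ is injective, so is $Y\times\R$, and $(y,t)\mapsto(y,\min\{g(y),\max\{f(y),t\}\})$ is a $1$-Lipschitz retraction of it onto $Y'$. Conversely, $(y,t)\mapsto(y,f(y))$ is a $1$-Lipschitz retraction of $Y'$ onto the graph of $f$, which is isometric to $Y$.
\end{proof}

We also use a necessary condition from \cite{Pav}: every facet normal $\nu$ of an injective polytope with non-empty interior satisfies
\begin{equation}\label{eq:normal}
\|\nu\|_1\le2\|\nu\|_\infty.
\end{equation}
Indeed, otherwise the half-space $\{v:\nu\cdot v\ge0\}$ meets every cone $C_s$, and the relative interior points of the facet are balanced.

We identify linear forms with their coefficient vectors. The Lipschitz constant of a linear form on $l_\infty^n$ is its $l_1$-norm. The source of hardness below is the maximization of this norm, a classical NP-hard problem \cite{ManS}. The point of the constructions is to encode exponentially many linear forms in a short description of a polytope, without creating any other obstruction to injectivity.

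\begin{proof}[Proof of Theorem~\ref{Thm:hard}]
We first show membership in coNP. If $P$ is not injective, it has a balanced boundary point $p$. The set $\Vis(p)$ depends only on the face that contains $p$ in its relative interior. If this face has dimension $k$, we may thus take for $p$ the barycenter of $k+1$ affinely independent vertices of it. This point has polynomial size \cite[Theorem~10.2]{Sch}. In either presentation of $P$, linear programming decides in polynomial time whether $p\in P$, whether $\max\{t:p+te_s\in P\}=0$ for some $s$, and which sets $p+C_s$ meet $P$. So one can verify that $p$ is a balanced boundary point.

\smallskip
\textit{Hardness in case $(a)$.} We reduce from satisfiability. Let $c_1,\dots,c_m$ be non-empty clauses in the variables $x_1,\dots,x_N$. After adding two one-literal clauses in two new variables, we may assume that $m\ge2$ and that no variable occurs in all clauses. Regard literals as the linear forms $\pm x_i$ on $\R^N$, and assignments as points of $\{\pm1\}^N$. Put
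\[
h_k:=\max_{l\in c_k}l,\qquad g_k:=h_1+\dots+h_k,\qquad M_k:=2m-1-k.
\]
Let $P\subset\R^N\times\R^m$ be the set of all $(x,u)$ such that
\begin{align*}
&-1\le x_i\le1\quad(1\le i\le N),\qquad u_m\le2,\\
&M_1u_1\ge l(x)\quad(l\in c_1),\\
&M_ku_k\ge M_{k-1}u_{k-1}+l(x)\quad(2\le k\le m,\ l\in c_k).
\end{align*}
This system has the form required in $(a)$. All inequalities are strict at $x=0$, $u_k=k/(mM_k)$, so $P$ has non-empty interior.

For $1\le j\le m$, let $P_j$ be the set of all $(x,u_j,\dots,u_m)$ with
\[
\|x\|\le1,\quad u_m\le2,\quad M_ju_j\ge g_j(x),\quad M_ku_k\ge M_{k-1}u_{k-1}+h_k(x)\quad(j<k\le m).
\]
Then $P_1=P$. For $j<m$, a point lies in $P_j$ if and only if $(x,u_{j+1},\dots,u_m)\in P_{j+1}$ and
\[
\frac{g_j(x)}{M_j}\le u_j\le\frac{M_{j+1}u_{j+1}-h_{j+1}(x)}{M_j}.
\]
On $P_{j+1}$ the lower bound does not exceed the upper bound. Both bounds are $1$-Lipschitz, since $j\le M_j$ and $M_{j+1}+1=M_j$. By Lemma~\ref{Lem:stack}, $P$ is therefore injective if and only if
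\[
P_m=\Bigl\{(x,u_m):\|x\|\le1,\ \frac{g_m(x)}{m-1}\le u_m\le2\Bigr\}
\]
is injective. The same description shows that $P$ is bounded.

The function $g_m$ is the maximum of the forms $\lambda=l_1+\dots+l_m$ with $l_k\in c_k$. We have $\|\lambda\|_1=m$ if no two of the $l_k$ are opposite, and $\|\lambda\|_1\le m-2$ otherwise. If the formula is unsatisfiable, only the second case occurs. Then $g_m/(m-1)$ is $1$-Lipschitz and at most $1$ on the cube, so $P_m$ is injective by Lemma~\ref{Lem:stack}.

Suppose instead that $a\in\{\pm1\}^N$ satisfies the formula. Choose $x$ near $a/2$ such that the numbers $|x_i|$ are distinct and lie in $(0,1)$, and all $h_k(x)$ are positive. Near $x$, the function $g_m$ agrees with a single form $\lambda=l_1+\dots+l_m$, and $l_k(x)>0$ for all $k$. Hence $\|\lambda\|_1=m$. Also $\|\lambda\|_\infty\le m-1$, because no variable occurs in all clauses. Since $g_m(x)/(m-1)<2$, the polytope $P_m$ has a facet with normal $\nu=(-\lambda,m-1)$. Here $\|\nu\|_1=2m-1$ and $\|\nu\|_\infty=m-1$, which violates \eqref{eq:normal}. Thus $P$ is injective exactly when the formula is unsatisfiable.

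\smallskip
\textit{Hardness in case $(b)$.} Given clauses $l_k\vee l_k'$ for $1\le k\le m$ and an integer $1\le\kappa\le m$, it is NP-complete to decide whether some assignment satisfies at least $\kappa$ of them \cite{GarJS}. Here $l_k=l_k'$ is allowed. After adding the clauses $x_i\vee\neg x_i$ and increasing $\kappa$ accordingly, we may assume that every literal occurs. The simplex
\[
\Delta:=\{y\in l_\infty^{3m}:0\le y_1\le\dots\le y_{3m}\le1\}
\]
is injective by repeated use of Lemma~\ref{Lem:stack}. Its barycentric coordinates are $b_j:=y_{j+1}-y_j$ for $0\le j\le3m$, where $y_0:=0$ and $y_{3m+1}:=1$. Let $v_j$ be the vertex at which $b_j=1$. Label the index $3k-2$ by $l_k$ and the index $3k-1$ by $l_k'$. For a literal $l$, let $\beta_l$ be the sum of the $b_j$ over all indices labeled $l$. Define
\[
f:=\sum_i\min\{\beta_{x_i},\beta_{\neg x_i}\},\qquad
P:=\Bigl\{(y,t):y\in\Delta,\ 0\le t\le\frac{f(y)}{2\kappa-1}\Bigr\}.
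\]
The function $f$ is concave, piecewise linear and positive on $\inte\Delta$. So $P$ is a convex polytope with non-empty interior.

We claim that $P$ is the convex hull of the $O(m^2)$ points
\[
(v_j,0)\qquad\text{and}\qquad q_{jj'}:=\frac12\Bigl(v_j+v_{j'},\frac1{2\kappa-1}\Bigr),
\]
where in the second family $j$ is labeled by some $x_i$ and $j'$ by $\neg x_i$. These points lie in $P$. Conversely, for $y\in\inte\Delta$ and each such pair put $w_{jj'}:=b_jb_{j'}/\max\{\beta_{x_i},\beta_{\neg x_i}\}$. Then $\sum_{j'}w_{jj'}\le b_j$ and $\sum_jw_{jj'}\le b_{j'}$, and the sum of all $w_{jj'}$ is $f(y)$. Give $q_{jj'}$ the weight $2w_{jj'}$, and give each $(v_j,0)$ the unused part of $b_j$. This writes $(y,f(y)/(2\kappa-1))$ as a convex combination of the listed points. Their convex hull is closed and contains $\Delta\times\{0\}$, so the claim follows.

For an assignment $a$, let $f_a$ be the sum of the $\beta_l$ over the literals $l$ that are true under $a$. Then $f=\min_af_a$. Each $f_a$ agrees with $f$ on the open subset of $\Delta$ where $\beta_l<\beta_{\neg l}$ for all true $l$. This subset is non-empty because every literal occurs. The $k$-th clause contributes $0$ to $f_a$ if it is false. If it is true, it contributes one of
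\[
y_{3k-1}-y_{3k-2},\qquad y_{3k}-y_{3k-1},\qquad y_{3k}-y_{3k-2}.
\]
So $f_a$ has coefficients in $\{0,\pm1\}$, and $\|f_a\|_1$ is twice the number of clauses satisfied by $a$.

If no assignment satisfies $\kappa$ clauses, then $f/(2\kappa-1)$ is $1$-Lipschitz and $P$ is injective by Lemma~\ref{Lem:stack}. Otherwise $P$ has a facet normal $\nu=(f_a,1-2\kappa)$ with $\|\nu\|_1\ge4\kappa-1$ and $\|\nu\|_\infty=2\kappa-1$. This violates \eqref{eq:normal}, so $P$ is not injective.
\end{proof}

\end{document}
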